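# Sharp exponents for the sailboat graph and its twin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sailboat $S_0$ and its twin $S_1$ are the smallest counterexamples to the Pach–Tardos conjecture on acyclic 0–1 patterns. Both were known to have extremal function $n2^{\Theta(\sqrt{\log n})}$. We determine the constant in the exponent for each. For the sailboat it is $\sqrt{\log 3}$, and our bounds agree to within a factor $O(\sqrt{\log n})$. For $S_1$ it is the strictly larger number $\sqrt{2\log\psi}$, where $\psi$ is the tribonacci constant.

## 1. Introduction

A 0–1 matrix *contains* a pattern $P$ if $P$ can be obtained from it by deleting rows and columns and changing ones to zeros. Let $\operatorname{ex}(n,P)$ be the largest number of ones in an $n\times n$ matrix not containing $P$. This is the function $ex_2(n,P)$ of [1]. Logarithms are binary. We study

$$
S_0=\begin{pmatrix}1&0&1&0\\1&0&0&1\\0&1&0&1\end{pmatrix},
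\qquad
S_1=\begin{pmatrix}1&0&0&1\\1&0&1&0\\0&1&0&1\end{pmatrix}.
$$

### Previous results

Pach and Tardos [2] conjectured that $\operatorname{ex}(n,P)\le n(\log n)^{O(1)}$ for every acyclic $P$. Up to symmetry, $S_0$ and $S_1$ were the only cases with at most six ones that they left open.

* Weidert [1] called $S_0$ the *sailboat* and proved $\operatorname{ex}(n,S_0)\le n2^{O(\sqrt{\log n\log\log n})}$.
* Korándi, Tardos, Tomon and Weidert [3] improved this to $n2^{O(\sqrt{\log n})}$. According to [4], the constant in their exponent is $4$. They also proved $\operatorname{ex}(n,S_1)\le n2^{O(\log^{2/3}n)}$.
* Pettie and Tardos [4] refuted the conjecture by proving the lower bound $n2^{\sqrt{\log n}-O(\log\log n)}$ for both patterns.
* Gishboliner and Li [5] proved $\operatorname{ex}(n,P)\le n2^{O_P(\sqrt{\log n})}$ for every acyclic $P$. An earlier version of their paper gave $n^{1+O_P(1/\log\log n)}$.

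Thus both extremal functions are $n2^{\Theta(\sqrt{\log n})}$. To my knowledge, the constant in the exponent has not been determined for any pattern with this order of growth. See [6] for a recent list of the known sharp growth rates.

### New results

**Theorem 1.** There are constants $c_1,c_2>0$ such that, for all large $n$,

$$
c_1(\log n)^{-1/4}\ \le\ \frac{\operatorname{ex}(n,S_0)}{n\,2^{\sqrt{\log 3\,\cdot\,\log n}}}\ \le\ c_2(\log n)^{1/4}.
$$

**Theorem 2.** Let $\psi=1.839\ldots$ be the real root of $\psi^3=\psi^2+\psi+1$. Then

$$
2^{-O(\log\log n)}\ \le\ \frac{\operatorname{ex}(n,S_1)}{n\,2^{\sqrt{2\log\psi\,\cdot\,\log n}}}\ \le\ 2^{O\left((\log n)^{1/4}\sqrt{\log\log n}\right)}.
$$

The two constants are $\sqrt{\log 3}\approx1.259$ and $\sqrt{2\log\psi}\approx1.326$. So the Pettie–Tardos lower bound is not optimal for either pattern. Moreover, exchanging the first two rows of the sailboat multiplies its extremal function by $2^{\Theta(\sqrt{\log n})}$.

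The constructions build on the idea in [4] of lexicographically ordered incidence matrices in a high-dimensional grid. The upper bound for $S_0$ refines the column-block arguments of [1, 3], using the standard device of discarding first and last ones. All proofs are self-contained.

### Notation

Write $[m]=\{1,\dots,m\}$ and $L=\log n$. A row *meets* a set of columns if it has a one in that set. For sets of columns, $W<Z$ means that all of $W$ precedes all of $Z$.

A *zigzag* consists of rows $a,b,c$ and columns $x<w<z<y$, with ones at

$$
(a,x),\ (a,y),\qquad (b,x),\ (b,z),\qquad (c,w),\ (c,y).
$$

A copy of $S_0$ is a zigzag with $b<a<c$. A copy of $S_1$ is a zigzag with $a<b<c$.

## 2. The upper bound for the sailboat

**Lemma 3.** If $h,m$ are positive integers and $m^h\ge n$, then $\operatorname{ex}(n,S_0)\le n(2hm+3^h)$.

*Proof.* Take an $S_0$-free $n\times n$ matrix and regard its columns as elements of $[m^h]$. Repeatedly dividing $[m^h]$ into $m$ equal intervals gives an $m$-ary tree of depth $h$.

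For each column $x$, there are $hm$ intervals $I$ in this tree whose parent contains $x$. For each such $I$, mark the first and the last one $(a,x)$ for which row $a$ meets $I$, if there are any. At most $2hmn$ ones are marked.

Suppose a row $a$ has unmarked ones in four children $X<W<Z<Y$ of one interval. Take unmarked ones $(a,x)$ and $(a,y)$ with $x\in X$ and $y\in Y$. Since $(a,x)$ is unmarked, some row $b<a$ has a one in column $x$ and meets $Z$. Since $(a,y)$ is unmarked, some row $c>a$ has a one in column $y$ and meets $W$. This gives a copy of $S_0$.

So the unmarked ones of a row occupy at most three children of each interval, and there are at most $3^h$ of them. ∎

Put $\sigma=\sqrt{L\log3}$. Choose $h$ with $h\log3=\sigma+\frac14\log L+O(1)$, and let $m=\lceil n^{1/h}\rceil$. Then

$$
\log m=\frac{\sigma^2}{h\log 3}+O(1)=\sigma-\tfrac14\log L+O(1).
$$

Since $h=O(\sqrt L)$, both $hm$ and $3^h$ are $O(L^{1/4}2^\sigma)$. This proves the upper bound in Theorem 1.

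## 3. The lower bounds

### 3.1 A common framework

Both constructions use a finite box $\Omega$ in an integer lattice and a finite set $\mathcal W$ of words over $\{0,1,2\}$, none a prefix of another. Each $\xi\in\mathcal W$ is assigned a subgroup $\Gamma_\xi$ of the lattice.

The rows of the matrix are the points of $\Omega$. The columns are the pairs $(\xi,C)$, where $\xi\in\mathcal W$ and $C$ is a coset of $\Gamma_\xi$ meeting $\Omega$. Row $p$ has a one in column $(\xi,C)$ if $p\in C$. Thus every row has exactly one one for each word.

To order the columns, we specify *keys* $K_{\nu,i}(p)$. Here $\nu$ is a proper prefix of a word of $\mathcal W$, $i$ is a letter, and $p$ is a lattice point. Keys are integer vectors of a fixed length, compared lexicographically. They will satisfy two conditions.

* **(K1)** $K_{\nu,0}(p)<K_{\nu,1}(p)<K_{\nu,2}(p)$ for all $p$. Also, $K_{\nu,i}(p)\ne K_{\nu,j}(p')$ for all $p,p'$ whenever $i\ne j$.
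* **(K2)** If $\xi$ begins with $\nu i$, then $K_{\nu,i}$ is constant on each coset of $\Gamma_\xi$.

By (K2), a column $(\xi,C)$ has a well-defined list of keys $K_{\nu,i}(C)$, one for each nonempty prefix $\nu i$ of $\xi$, in order of length. By (K1), this list determines $\xi$ letter by letter, so no list is a proper prefix of another. Order the columns lexicographically by their lists, breaking ties arbitrarily.

Consider a zigzag in such a matrix. Let $\xi,\eta$ be the words of $x,y$. They are different, since both columns have a one in row $a$. Let $\nu$ be their longest common prefix, followed by $i$ in $\xi$ and by $j$ in $\eta$.

Evaluating keys at $a$ shows that $x$ and $y$ share their first $|\nu|$ keys and that $i<j$. The columns $w,z$ lie between them, so they share these keys too. Hence their words begin with $\nu k$ and $\nu l$, respectively, for some letters $k,l$. Omitting the subscript $\nu$, we have

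$$
i<j,\qquad K_i(a)\le K_k(c)\le K_l(b)\le K_j(a),\qquad b-a\in\Gamma_\xi,\quad c-a\in\Gamma_\eta. \tag{1}
$$

Finally, let $P\in\{S_0,S_1\}$. Suppose the matrix is $P$-free and has $N$ rows and at most $3N$ columns. The bipartite graph of $P$ is connected, so a block-diagonal arrangement of $\lfloor n/(3N)\rfloor$ copies, padded with zeros, is also $P$-free. Therefore

$$
\operatorname{ex}(n,P)\ge n|\mathcal W|/6\qquad\text{for all } n\ge3N. \tag{2}
$$

### 3.2 The construction for $S_0$

Let $\mathcal W=\{0,1,2\}^h$, $m=3^h$ and $M=2hm$. Take $\Omega=[m]\times[M]^{h+3}$, with coordinate functions $T,X_1,\dots,X_{h+3}$. Order the rows by $T$, breaking ties arbitrarily.

For each word $\nu$ of length at most $h$, define three linear forms $g_{\nu,0},g_{\nu,1},g_{\nu,2}$ by

$$
g_{\varnothing,l}=X_{l+1},\qquad
g_{\nu i,l}=\begin{cases}X_{|\nu|+4}&\text{if } l=i,\\ g_{\nu,l}-T&\text{if } l\ne i.\end{cases}
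$$

Fix $\xi\in\mathcal W$. For a prefix $\nu$ of $\xi$, let $\omega(\nu,l)$ count the letters of $\xi$ after $\nu$ and before the next occurrence of $l$. If there is no next occurrence, count all remaining letters. Define the vector $e_\xi$ by

$$
T(e_\xi)=1,\qquad X_{l+1}(e_\xi)=\omega(\varnothing,l),\qquad X_{|\nu|+4}(e_\xi)=\omega(\nu i,i),
$$

where $l\in\{0,1,2\}$ and $\nu i$ runs over the nonempty prefixes of $\xi$.

Induction on $|\nu|$ gives $g_{\nu,l}(e_\xi)=\omega(\nu,l)$ for every prefix $\nu$ of $\xi$. In particular, if $\xi$ begins with $\nu i$, then

$$
g_{\nu,i}(e_\xi)=0,\qquad g_{\nu,l}(e_\xi)>0\quad\text{for } l\ne i. \tag{3}
$$

The $X$-coordinates of $e_\xi$ are nonnegative and sum to $2h$. Indeed, each position of $\xi$ is counted once for each of the two letters not in that position.

Set $\Gamma_\xi=\mathbb Ze_\xi$ and

$$
K_{\nu,0}=(0,-g_{\nu,0}),\qquad K_{\nu,1}=(1,g_{\nu,1}),\qquad K_{\nu,2}=(2,-g_{\nu,2}).
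$$

Condition (K1) is clear, and (K2) follows from (3).

**Lemma 4.** This matrix is $S_0$-free.

*Proof.* Take a zigzag with $b<a<c$ and use the notation of (1). We have $b=a-\lambda e_\xi$ and $c=a+\lambda'e_\eta$ with $\lambda,\lambda'>0$.

Since $j\neq0$, (3) gives $K_0(c)<K_0(a)\le K_i(a)$, so $k\neq0$. Since $i\ne2$, it gives $K_2(b)>K_2(a)\ge K_j(a)$, so $l\ne2$. Also $k\le l$, and hence $k=l=1$.

The inequality $K_1(c)\le K_1(b)$ now says

$$
\lambda' g_{\nu,1}(e_\eta)+\lambda g_{\nu,1}(e_\xi)\le0.
$$

By (3), this forces $i=j=1$, a contradiction. ∎

There are $N=mM^{h+3}$ rows. Each coset of $\Gamma_\xi$ has a unique point with $T=0$. Counting these points shows that the number of cosets meeting $\Omega$ is at most

$$
\prod_{t=1}^{h+3}\bigl(M+mX_t(e_\xi)\bigr)\le M^{h+3}\exp(2hm/M)<3M^{h+3}.
$$

So there are at most $3N$ columns, and $\log(3N)=h^2\log3+h\log h+O(h)$.

Given a large $n$, take the largest $h$ with $3N\le n$. Then $L=h^2\log3+h\log h+O(h)$, so

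$$
\sqrt{L\log3}=h\log3+\tfrac12\log h+O(1)=h\log 3+\tfrac14\log L+O(1).
$$

Since $|\mathcal W|=3^h$, inequality (2) completes the proof of Theorem 1.

### 3.3 The construction for $S_1$

Here the columns are planes rather than lines.

Give the letters $0,1,2$ the costs $1,2,3$, and let $\mathcal W$ be the set of words of total cost exactly $h$. Their number satisfies the tribonacci recurrence, so $\psi^{h-1}\le|\mathcal W|\le\psi^h$ by induction.

Put $m=\lceil\sqrt{|\mathcal W|}\,\rceil$ and $M=5(h+1)m$. Take $\Omega=[m]^2\times[M]^{h+1}$, with coordinate functions $T_1,T_2,X_0,\dots,X_h$. Order the rows lexicographically by $(T_1,T_2)$, breaking ties arbitrarily.

Associate two blocks with each letter:

| letter | $e$-block | $f$-block |
|---|---|---|
| $0$ | $(0)$ | $(1)$ |
| $1$ | $(-1,-2)$ | $(0,1)$ |
| $2$ | $(-2,-4,0)$ | $(0,0,0)$ |

Let $\Gamma_\xi=\mathbb Ze_\xi+\mathbb Zf_\xi$, where the two vectors are as follows.

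* The vector $e_\xi$ has $(T_1,T_2)=(1,0)$ and $X_h=0$. Its coordinates $(X_0,\dots,X_{h-1})$ are the concatenated $e$-blocks of the letters of $\xi$.
* The vector $f_\xi$ has $(T_1,T_2)=(0,1)$ and $X_0=0$. Its coordinates $(X_1,\dots,X_h)$ are the concatenated $f$-blocks of the letters of $\xi$.

Let $\nu$ be a word of cost $d<h$. Put $\phi_\nu=1$ if $\nu$ ends in $0$ or $1$, and $\phi_\nu=0$ otherwise. Then $X_d(f_\xi)=\phi_\nu$ for every $\xi$ beginning with $\nu$. Reading $X_{h+1}$ as $0$, define the linear forms

$$
s_\nu=\phi_\nu T_2-X_d,\qquad r_\nu=X_{d+1}+2s_\nu,\qquad v_\nu=X_{d+2}.
$$

If $\xi$ begins with $\nu i$, these forms take the following values. A star marks a value we do not need.

$$
\begin{array}{c|cc|cc|cc}
i&s_\nu(e_\xi)&s_\nu(f_\xi)&r_\nu(e_\xi)&r_\nu(f_\xi)&v_\nu(e_\xi)&v_\nu(f_\xi)\\ \hline
0&0&0&*&1&*&*\\
1&1&0&0&0&*&1\\
2&2&0&0&0&0&0
\end{array}\tag{4}
$$

Omitting the subscript $\nu$, define

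$$
K_0=(0,-s,0,0,0),\qquad K_1=(1,r,0,s-T_1,0),\qquad K_2=(1,r,1,2T_1-s,v).
$$

Condition (K1) is clear, and (K2) follows from (4).

**Lemma 5.** This matrix is $S_1$-free.

*Proof.* Take a zigzag with $a<b<c$ and use the notation of (1). Write

$$
b=a+\lambda e_\xi+\mu f_\xi,\qquad c=a+\lambda'e_\eta+\mu'f_\eta.
$$

Then $(0,0)<(\lambda,\mu)\le(\lambda',\mu')$ lexicographically. We first show:

$$
K_l(b)\le K_1(a),\text{ with equality only if } i=1;\qquad\text{and if }\lambda=0\text{ then } l=i. \tag{5}
$$

Suppose $i=1$. In passing from $a$ to $b$, the form $r$ is unchanged and $2T_1-s$ increases by $\lambda$. If $\lambda=0$, then $v$ increases by $\mu>0$. Thus $K_2(b)>K_2(a)$, so $l\ne2$. Also $l\ne0$, because $K_0(b)<K_1(a)$. Hence $l=1$ and $K_l(b)=K_1(a)$, as required.

Suppose $i=0$. If $l=0$, then (5) is clear, so assume $l\ge1$. By (1), $r(b)\le r(a)$. This excludes $\lambda=0$, which would give $r(b)=r(a)+\mu>r(a)$. If $r(b)<r(a)$, then $K_l(b)<K_1(a)$. If $r(b)=r(a)$, then $\lambda>0$ and $s(b)=s(a)$ give $K_2(b)>K_2(a)$ and $K_1(b)<K_1(a)$. So $l=1$, and again $K_l(b)<K_1(a)$. This proves (5).

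*Case 1: $\lambda'>0$.* Since $j\ge1$, we have $s(c)=s(a)+j\lambda'$ and $r(c)=r(a)$. Thus $K_0(c)<K_0(a)$, so $k\ge1$. The form $s-T_1$ increases by $(j-1)\lambda'$ from $a$ to $c$. Hence $K_k(c)\ge K_1(a)$, with equality only if $j=1$. Together with (1) and (5), this forces $i=j=1$, a contradiction.

*Case 2: $\lambda'=0$.* Now $\lambda=0$ and $0<\mu\le\mu'$. By (5) and (K2), $K_l(b)=K_i(a)$. So $x,w,z$ share their first $|\nu|+1$ keys, and their words all begin with $\pi=\nu i$.

The words of $x$ and $z$ differ, since both columns have a one in row $b$. Hence $\pi\notin\mathcal W$. The next letters $i',k',l'$ of the words of $x,w,z$ therefore exist and satisfy

$$
K_{\pi,i'}(a)\le K_{\pi,k'}(c)\le K_{\pi,l'}(b). \tag{6}
$$

If $\nu$ has cost $d$, then $\pi$ has cost $d+i+1$, and $\phi_\pi=1$. Since $j>i$, the $f$-block of $j$ gives $X_{d+i+1}(f_\eta)=0$. Therefore

$$
s_\pi(f_\eta)=1,\qquad r_\pi(f_\eta)\ge2.
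$$

The first identity gives $K_{\pi,0}(c)<K_{\pi,0}(a)$. By (6), it follows that $k'\ge1$, then that $l'\ge1$, and then that $r_\pi(c)\le r_\pi(b)$. But (4), applied to $\pi$, gives $r_\pi(f_\xi)\le1$. Hence

$$
r_\pi(c)\ge r_\pi(a)+2\mu'>r_\pi(a)+\mu\ge r_\pi(b),
$$

a contradiction. ∎

There are $N=m^2M^{h+1}$ rows. Each coset of $\Gamma_\xi$ meeting $\Omega$ has a unique point with $T_1=T_2=0$, and the other coordinates of that point lie between $1-m$ and $M+4m$. So there are at most $|\mathcal W|(M+5m)^{h+1}\le3N$ columns.

We have $\log(3N)=\frac12h^2\log\psi+O(h\log h)$. For the largest $h$ with $3N\le n$, this gives

$$
\log|\mathcal W|=h\log\psi+O(1)\ge\sqrt{2L\log\psi}-O(\log L).
$$

Now (2) proves the lower bound in Theorem 2.

## 4. The upper bound for $S_1$

We select a large set of *good* ones. The good ones of any row form a binary tree whose edge lengths obey certain inequalities, and these inequalities limit the number of leaves.

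By padding with zeros, we may assume that $n=2^L$ with $L$ a large integer. *Dyadic intervals* of rows or columns are those obtained from $[n]$ by repeated halving. The two halves of such an interval $V$ are $V^-<V^+$. Set

$$
\Delta=2^{\lfloor\sqrt{2L\log\psi}\rfloor+1},\qquad q=2^{\lceil L^{1/4}\sqrt{\log L}\rceil},\qquad J=\lceil2\sqrt L/\log q\rceil .
$$

Let $\Lambda$ be the least power of two that is at least $16(L+1)^{J+3}$, and put

$$
D=2q^2\Lambda^2\Delta .
$$

Then $\log D=\sqrt{2L\log\psi}+O(L^{1/4}\sqrt{\log L})$. For large $L$ we also have $D\le q^J$ and $q\ge2JL$. It suffices to prove $\operatorname{ex}(n,S_1)<2nD$.

Suppose instead that an $S_1$-free matrix has at least $2nD$ ones. Delete fewer than $D$ ones from each column, so that the remaining ones of each column split into *runs* of $D$ consecutive ones. We work with the resulting matrix, which has $E\ge nD$ ones.

If $(b,x)$ comes $k\ge1$ places after $(a,x)$ in the same run, we call row $b$ the *successor of $(a,x)$ with delay $k$*.

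### 4.1 Comparing delays in different columns

**Lemma 6.** There is a set $\mathcal S$ of at least $E/(2(L+1)^J)$ ones with the following property. Let $(a,x),(a,y)\in\mathcal S$. If $b$ is a successor of $(a,x)$ with delay $k$, and $c$ is a successor of $(a,y)$ with delay at least $q^2k$, then $b<c$.

*Proof.* For rows $a<b$, let $2^{\ell(a,b)}$ be the length of the smallest dyadic interval containing both. This is nondecreasing in $b$.

For a one $(a,x)$ and $0\le j<J$, put $\ell_j=\ell(a,b)$, where $b$ is its successor with delay $q^j$. Put $\ell_j=\infty$ if there is no such successor. Call the one *irregular* if $\ell_j=\ell_{j+1}<\infty$ for some $j$.

Fix $j$, a value $\ell\in[L]$, a run, and a dyadic row interval $I$ of length $2^\ell$. Any one of this run in $I$ with $\ell_j=\ell_{j+1}=\ell$ is among the last $q^j$ ones of the run in $I^-$. If such a one exists, the run has more than $q^{j+1}$ ones in $I$. So these ones form at most a $1/q$ fraction of the run's ones in $I$. Summing, at most $JLE/q\le E/2$ ones are irregular.

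Let $\mathcal S$ be a largest set of the other ones that share the same vector $(\ell_0,\dots,\ell_{J-1})$. It has the required size.

Given $a,b,c,k$ as in the statement, take the least $j\ge0$ with $q^j\ge k$. Then $q^{j+1}\le q^2k<D\le q^J$. So $\ell_{j+1}$ is defined, and it is finite because $c$ exists. Therefore

$$
\ell(a,b)\le\ell_j<\ell_{j+1}\le\ell(a,c),
$$

which gives $b<c$. ∎

### 4.2 Two recurrence properties

For a column $x$ and a dyadic column interval $V$ with $x\notin V$, let $V^x$ be the largest dyadic interval containing $V$ but not $x$. Put

$$
\kappa(x,V)=|V^x|/|V|.
$$

For fixed $x$, the interval $V^x$ is determined by its length.

Consider the following properties of a one $(a,x)$. All intervals in them are dyadic.

* **(R1)** Suppose $Z\subseteq V$, $x\notin V$, row $a$ meets $Z$, and $\kappa(x,Z)\le D/\Lambda$. Then for some integer $\theta\ge0$, the translate $Z+\theta|Z|$ lies in $V$ and is met by a successor with delay at most $(\theta+1)\Lambda\kappa(x,V)$.
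* **(R2)** Suppose $W\subseteq Z$, $x\notin Z$, row $a$ meets $W$, and $|Z|/|W|\le D/\Lambda$. Then either a successor with delay at least $D|W|/(\Lambda|Z|)$ meets $W$, or a successor with delay at least $D/\Lambda$ meets $Z^x\setminus Z$.

**Lemma 7.** In each run, at most $4L^3D/\Lambda$ ones fail (R1) or (R2).

*Proof.* Let the run be in column $x$, and number its positions $0,\dots,D-1$.

*Failures of (R1).* Fix the lengths $|Z|,|V|,|V^x|$, for which there are at most $L^3$ choices. Put $k=\Lambda\kappa(x,V)$. For each position $i$ failing with these lengths, choose a witness $(Z,V)$. If $Z$ is the $p$-th dyadic interval of its length in $V$, give position $i$ the label

$$
\bigl(V,\ p-\lfloor i/k\rfloor\bigr).
$$

The number of possible labels is at most

$$
\kappa(x,V)\left(\frac{|V|}{|Z|}+\frac Dk\right)=\kappa(x,Z)+\frac D\Lambda\le\frac{2D}\Lambda .
$$

Suppose positions $i<i'$ have the same label, and put $\theta=\lfloor i'/k\rfloor-\lfloor i/k\rfloor\ge0$. If $(Z,V)$ is the witness of $i$, then the row at position $i'$ meets $Z+\theta|Z|\subseteq V$. Also $i'-i<(\theta+1)k$. This contradicts the choice of the witness. Hence at most $2D/\Lambda$ positions fail with these lengths.

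*Failures of (R2).* Fix $|W|,|Z|,|Z^x|$, again in at most $L^3$ ways. Put $k=D|W|/(\Lambda|Z|)$, which is a positive integer. Choose a witness $(W,Z)$ for each failing position. Let $i_0$ be the first failing position, with witness $(W_0,Z_0)$.

At most $D/\Lambda$ failing positions are smaller than $i_0+D/\Lambda$. The row of any other failing position does not meet $Z_0^x\setminus Z_0$. Its witness $W$ lies in $Z_0^x$, so it intersects $Z_0$ and hence lies in $Z_0$. This leaves $|Z|/|W|$ choices for $W$.

Two failing positions with the same $W$ differ by less than $k$. Thus the number of failures with these lengths is at most $D/\Lambda+k|Z|/|W|=2D/\Lambda$. ∎

Call a one *good* if it belongs to $\mathcal S$ and satisfies (R1) and (R2). The number of good ones is at least

$$
\frac{E}{2(L+1)^J}-\frac{4L^3E}{\Lambda}\ge\frac{nD}{4(L+1)^J}\ge4n\Delta .
$$

Fix a row $a$ with at least $4\Delta$ good ones, and let $R$ be the set of their columns. We will show that $|R|<4\Delta$, which is the desired contradiction.

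Taking $V=Z$ in (R1) and $Z=W^x$ in (R2) gives two special cases. Let $x\in R$, and let $V$ be a dyadic interval meeting $R$, with $x\notin V$ and $\kappa(x,V)\le\Delta$.

* **(Early)** A successor of $(a,x)$ with delay at most $\Lambda\kappa(x,V)$ meets $V$.
* **(Late)** A successor of $(a,x)$ with delay at least $D/(\Lambda\kappa(x,V))$ meets $V$.

Lemma 6 and $S_1$-freeness give the following.

* **(Free)** Let $x,y\in R$. Suppose a successor of $(a,x)$ with delay $k$ has a one in column $z$, and a successor of $(a,y)$ with delay at least $q^2k$ has a one in column $w$. Then we cannot have $x<w<z<y$.

### 4.3 The shape of a row

Form a tree, ordered by inclusion, as follows. Its leaves are the singletons in $R$. Its internal vertices are the dyadic intervals both of whose halves meet $R$. Each internal vertex $P$ has exactly two children: a left child contained in $P^-$ and a right child contained in $P^+$.

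**Lemma 8.** The following hold whenever all the vertices named are internal.

1. If $P$ is a child of $G$ and $N$ is a child of $P$, then $\dfrac{|G|}{|P|}\cdot\dfrac{|P|}{|N|}\ge\Delta$.
2. If $A<B$ are the children of $P$, then $\dfrac{|P|}{|A|}\cdot\dfrac{|P|}{|B|}\ge\Delta$.
3. If $A<B$ are the children of $P$, and $P$ is the right child of $G$, then $\dfrac{|G|}{|P|}\cdot\dfrac{|P|}{|A|}\cdot\dfrac{|P|}{|B|}\ge\Delta^2$.

*Proof.* Suppose $x,y\in R$ and $x<W<Z<y$, where $W,Z$ are dyadic intervals meeting $R$. Then

$$
\kappa(x,Z)\,\kappa(y,W)>\Delta. \tag{7}
$$

Otherwise, apply (Early) to $x,Z$ and (Late) to $y,W$. The second delay divided by the first is at least $D/(\Lambda^2\Delta)\ge q^2$, contradicting (Free).

*Part 2.* Apply (7) with $x\in R\cap A^-$, $W=A^+$, $Z=B^-$ and $y\in R\cap B^+$. Here $\kappa(x,Z)=|P|/|B|$ and $\kappa(y,W)=|P|/|A|$.

*Part 1.* If $P$ and $N$ are both right children, take $x\in R\cap G^-$, $W=P^-$, $Z=N^-$ and $y\in R\cap N^+$. If both are left children, take $x\in R\cap N^-$, $W=N^+$, $Z=P^+$ and $y\in R\cap G^+$. In either case the product in (7) equals $|G|/|N|$.

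In the two remaining cases, let $V$ be the half of $P$ containing $N$.

* If $P\subseteq G^-$ and $V=P^+$, take $x\in R\cap P^-$ and $y\in R\cap G^+$.
* If $P\subseteq G^+$ and $V=P^-$, take $x\in R\cap G^-$ and $y\in R\cap P^+$.

In both cases $x<V<y$. One of $V^x,V^y$ is $V$, and the other is a half of $G$.

Suppose $|G|/|N|<\Delta$. Since $\kappa(x,N^+)\le|G|/|N|$, we may apply (R1) to $(a,x)$ with $Z=N^+\subseteq V$. We obtain $\theta\ge0$ and a successor meeting $Z'=N^++\theta|N^+|\subseteq V$, with delay at most $(\theta+1)\Lambda\kappa(x,V)$.

Let $t$ be the power of two with $(\theta+1)/2<t\le\theta+1$. Let $W$ be the dyadic interval of length $t|N^-|$ containing $N^-$. Since $|W|\le(\theta+1)|N^+|\le|V|$, we have $W\subseteq V$. Moreover, $W$ extends at most $(t-1)|N^-|\le\theta|N^+|$ columns to the right of $N^-$. Hence

$$
x<W<Z'<y.
$$

We have $\kappa(y,W)\le|G|/|N|<\Delta$, so (Late) applies to $y,W$. Also,

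$$
\kappa(x,V)\,\kappa(y,W)=\frac{|V^x||V^y|}{|V||W|}=\frac{|G|}{t|N|}\le\frac{2\Delta}{\theta+1}.
$$

The delay from (Late), divided by the delay from (R1), is therefore at least $D/(2\Lambda^2\Delta)=q^2$. This contradicts (Free).

*Part 3.* Suppose $|G||P|/(|A||B|)<\Delta^2$. By parts 1 and 2,

$$
|A|\le|G|/\Delta<|P|,\qquad |P|/|B|<\Delta .
$$

Let $Z$ be the dyadic interval of length $|G|/\Delta$ containing $A$. Then $Z\subseteq P^-$. Choose $x_0\in R\cap G^-$, $x_1\in R\cap A^-$ and $y\in R\cap B^+$. Since $\kappa(x_0,Z)=\Delta/2$ and $\kappa(x_1,B^-)=|P|/|B|$, property (Early) provides

* a successor $b_0$ of $(a,x_0)$ meeting $Z$, with delay at most $\Lambda\Delta$;
* a successor $b_1$ of $(a,x_1)$ meeting $B^-$, with delay at most $\Lambda|P|/|B|\le\Lambda\Delta$.

We have $Z^y=P^-$ and

$$
\frac{|Z|}{|A^+|}=\frac{2|G|}{\Delta|A|}<\frac{2\Delta|B|}{|P|}\le\Delta .
$$

So (R2) applies to $(a,y)$ with $W=A^+\subseteq Z$.

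In the first alternative of (R2), a successor of $(a,y)$ meets $A^+$ with delay at least

$$
\frac{D|P|}{2\Lambda\Delta|B|}=q^2\Lambda\frac{|P|}{|B|}.
$$

Since $x_1<A^+<B^-<y$, this successor and $b_1$ contradict (Free).

In the second alternative, a successor of $(a,y)$ with delay at least $D/\Lambda\ge q^2\Lambda\Delta$ has a one in some column $w\in P^-\setminus Z$. If $w<Z$, then $x_0<w<Z<y$, and we contradict (Free) using $b_0$. If $w>Z$, then $x_1<w<B^-<y$, and we contradict (Free) using $b_1$. ∎

### 4.4 Counting the leaves

Give the root and all leaves the weight $\delta=2$. Give every other vertex $N$, with parent $P$, the weight

$$
\delta(N)=\min\left\{2,\ \frac{2\log(|P|/|N|)}{\log\Delta}\right\}.
$$

Suppose an internal vertex has weight $\gamma$, and its left and right children have weights $\alpha$ and $\beta$. Then

$$
\alpha+\beta\ge2,\qquad \alpha+\gamma\ge2,\qquad \beta+\gamma\ge2, \tag{8}
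$$

and, if the vertex is itself a right child,

$$
\alpha+\beta+\gamma\ge4. \tag{9}
$$

Indeed, each inequality in (8) is trivial if one of its terms is $2$, and otherwise follows from Lemma 8. Inequality (9) follows from (8) if one of its terms is $2$, and otherwise follows from part 3 of Lemma 8.

Put $u=1/\psi$, so that $u+u^2+u^3=1$. Define positive functions $F_-,F_+$ on $[0,2]$ by the table below, with $\log F_\pm$ affine on $[0,1]$ and on $[1,2]$.

$$
\begin{array}{c|ccc}
&0&1&2\\ \hline
F_-&2u^2&u&u^2\\
F_+&2u^2&u^2+u^3&u^2
\end{array}
$$

Both functions are decreasing, because $1/2<u<1$.

**Lemma 9.** If $\alpha,\beta,\gamma\in[0,2]$ satisfy (8), then

$$
u^\gamma\bigl(F_-(\alpha)+F_+(\beta)\bigr)\le F_-(\gamma).
$$

If they also satisfy (9), then the left side is at most $F_+(\gamma)$.

*Proof.* Divide $[0,2]^3$ into eight unit cubes. On each cube, the left side divided by $F_\pm(\gamma)$ is a sum of two exponentials of affine functions, so it is convex. It therefore suffices to check the vertices of the polytopes cut out of these cubes by (8), or by (8) and (9).

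These vertices are integer points. Each is determined by three independent equations with 0–1 coefficients and integer right sides. A nonsingular $3\times3$ 0–1 matrix has determinant $\pm1$ unless its rows are the three vectors with exactly two ones. In that exceptional case the vertex is $(1,1,1)$.

It remains to check integer points.

* If $\gamma=0$, then $\alpha=\beta=2$. The left side is $2u^2=F_\pm(0)$.
* If $\gamma=1$, then $\alpha,\beta\ge1$. The left side is at most $u(u+u^2+u^3)=F_-(1)$. If (9) also holds, one of $\alpha,\beta$ is $2$, and the left side is at most $u(u+u^2)=F_+(1)$.
* If $\gamma=2$, then either $\alpha=\beta=1$ or one of $\alpha,\beta$ is $2$. Hence $F_-(\alpha)+F_+(\beta)\le\max\{1,3u^2\}=1$. The left side is at most $u^2=F_\pm(2)$. ∎

We finish with a Kraft-type inequality. For a vertex $N$, let $Q(N)=\sum u^{w}$, summed over all downward paths from $N$ to a leaf. Here $w$ is the total weight of the path, including both ends.

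For a leaf, $Q=u^2=F_\pm(2)$. For an internal vertex $P$ with children $A,B$, we have $Q(P)=u^{\delta(P)}(Q(A)+Q(B))$. By Lemma 9 and induction, $Q(N)\le F_+(\delta(N))$ if $N$ is a right child, and $Q(N)\le F_-(\delta(N))$ otherwise. In particular, $Q(\text{root})\le u^2$.

Along a path from the root to a leaf, the ratios of consecutive interval lengths have product at most $2^L$. So the path has total weight at most $4+2L/\log\Delta$. It follows that

$$
|R|\le\psi^{2}\,\psi^{2L/\log\Delta}<4\Delta,
$$

because $\psi^2<4$ and $(\log\Delta)^2>2L\log\psi$. This contradicts the choice of $R$.

Hence $\operatorname{ex}(n,S_1)<2nD$, which completes the proof of Theorem 2. ∎
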